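\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Colorings of Ferrers graphs and excedances: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ehrenborg and van Willigenburg proved that the linear coefficient of the
chromatic polynomial of a Ferrers graph counts, up to sign, the permutations
with a prescribed excedance set. We derive this theorem from the definitions
by exchanging two values in a permutation. The same exchange yields the other
coefficients and the chromatic symmetric function.
\end{abstract}

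\section{Introduction and preliminaries}

The coefficients of a chromatic polynomial are usually interpreted by means of
broken circuits~\cite{Whitney} or acyclic orientations~\cite{GZ}. For Ferrers
graphs they are also related to permutation statistics. The main result of
Ehrenborg and van Willigenburg~\cite[Theorem~4.2]{EW} identifies the linear
coefficient with the excedance set statistic.

Several routes to this result are known. The original one expands the chromatic
polynomial as a sum over integer vectors and compares it with an
inclusion-exclusion formula of Ehrenborg and
Steingr\'{\i}msson~\cite[Theorem~6.3]{ES}. Selig, Smith and
Steingr\'{\i}msson~\cite{SSS} map acyclic orientations with a unique sink to
permutations and then turn descents into excedances. Here the link to colorings
is a theorem of Greene and Zaslavsky~\cite{GZ}. One can also match a recursion
of Postnikov for the chromatic polynomial~\cite{Postnikov} (see
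also~\cite{JV}) with a recursion for the excedance set statistic~\cite{ES}.
This requires both recursions, their boundary conditions and an induction.
The work closest to ours is that of Lazar and Wachs~\cite{LW}, who express all
the coefficients in terms of D-permutations. They apply Whitney's broken
circuit theorem, characterize the resulting forests, and construct a bijection
from these forests to permutations.

In this paper we pass directly from colorings to permutations. First, we prove
the theorem using one sign-reversing involution, which is multiplication by a
transposition. The proof quotes no earlier result and needs no recursion,
orientations or forests. Second, we observe that the same involution gives the
chromatic symmetric function and the formula of Lazar and Wachs. Lastly, as an
independent supplement, we record a brief proof of the spanning tree formula
of~\cite{EW}. We borrow the notion of a D-permutation from~\cite{LW}. Summing
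signs over color-preserving permutations is a classical device, which for
instance underlies the connection between immanants and colorings of unit
interval graphs~\cite{Stanley,SS}. Our contribution is to show that for Ferrers
graphs this device alone proves the theorem.

\begin{definition}
Let $\lambda=(\lambda_0,\ldots,\lambda_n)$ be a partition with positive parts
and let $\lambda'=(\lambda'_0,\ldots,\lambda'_m)$ be its dual. The
\emph{Ferrers graph} $G$ of $\lambda$ has vertices $U=\{u_0,\ldots,u_n\}$ for
the rows of the Ferrers diagram and $V=\{v_0,\ldots,v_m\}$ for the columns.
The vertices $u_p$ and $v_q$ are adjacent when the row and the column share a
box, that is, when $q<\lambda_p$.
\end{definition}

Put $k=n+m$. Follow the southeast border of the diagram from the lower left
corner to the upper right corner, and number the steps $0,1,\ldots,k+1$.
Write $\bv$ for each horizontal step and $\av$ for each vertical step. The
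result has the form $\bv w\av$, and $w=w_1\cdots w_k$ is called the
\emph{$\av\bv$-word} of $G$. For instance, the partition $(4,4,2)$ has the word
$\bv\av\bv\bv\av$.

Each row ends at a vertical step and each column ends at a horizontal step.
Thus we may name the vertices $0,1,\ldots,k+1$ and speak of $\av$-vertices and
$\bv$-vertices. A column meets a row exactly when the step of the column comes
first. Hence, as in~\cite{Lazar,LW},
\begin{quote}
two vertices $i<j$ are adjacent if and only if $i$ is a $\bv$-vertex and $j$ is
an $\av$-vertex.
\end{quote}
In particular, the neighbors of the vertex $0$ are precisely the
$\av$-vertices.

\section{The linear coefficient of the chromatic polynomial}

Let $\chi(w)$ be the chromatic polynomial of $G$ in the variable $t$. The
\emph{excedance set statistic} $[w]$ is the number of permutations $\pi$ of
$\{1,\ldots,k+1\}$ such that, for $1\le i\le k$, we have $\pi(i)>i$ exactly when
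$w_i=\bv$.

\begin{theorem}[Ehrenborg and van Willigenburg]\label{main}
For every $\av\bv$-word $w$ of length $k\ge0$, the coefficient of $t$ in
$\chi(w)$ equals $(-1)^{k+1}\cdot[w]$.
\end{theorem}

A permutation $\pi$ of a set $S$ of vertices is a \emph{D-permutation} if
$\pi(z)\ge z$ for every $\bv$-vertex $z\in S$ and $\pi(z)\le z$ for every
$\av$-vertex $z\in S$. Let $D(S)$ be the set of these permutations. We say that
$\pi$ \emph{preserves} a coloring $\kappa$ of $S$ if $\kappa\circ\pi=\kappa$,
that is, if each cycle of $\pi$ is monochromatic.

\begin{proposition}\label{swap}
For every coloring $\kappa$ of a set $S$ of vertices of $G$,
\[
  \sum_{\substack{\pi\in D(S)\\ \kappa\circ\pi=\kappa}}\sgn(\pi)
  =
  \begin{cases}
    1 & \text{if $\kappa$ is proper,}\\
    0 & \text{otherwise.}
  \end{cases}
\]
\end{proposition}

\begin{proof}
In a cycle of length at least two of a D-permutation, the smallest element
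moves up and the largest moves down. They are therefore a $\bv$-vertex and an
$\av$-vertex, respectively, and so they are adjacent. Thus a proper coloring is
preserved only by the identity, and the sum is $1$.

If $\kappa$ is not proper, fix adjacent vertices $i<j$ of the same color, say
red, with $j-i$ minimal. No red vertex lies strictly between them, since it
would be adjacent to $i$ or to $j$. Hence a red $\bv$-vertex is at most $i$ if
and only if it is at most $j$, and a red $\av$-vertex is at least $i$ if and
only if it is at least $j$. For $\pi$ in the sum, the vertices $\pi^{-1}(i)$ and
$\pi^{-1}(j)$ are red, so exchanging the values $i$ and $j$ gives another
D-permutation preserving $\kappa$. The involution
$\pi\mapsto(i\;j)\circ\pi$ reverses the sign, and the sum is $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $t$ be a positive integer and let $S=\{1,\ldots,k+1\}$. By the symmetry of
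the colors $1,\ldots,t$, the quotient $\chi(w)/t$ counts the proper colorings
of $G$ in which the vertex $0$ has color~$t$. Equivalently, it counts the proper
colorings of $S$ in which no $\av$-vertex has color $t$.

Sum Proposition~\ref{swap} over all colorings of $S$, proper or not, in which no
$\av$-vertex has color~$t$. Those preserved by a given $\pi\in D(S)$ are
obtained by choosing a color for each cycle. There are $t$ choices for a fixed
$\bv$-vertex. There are $t-1$ choices for any other cycle, since its largest
element is an $\av$-vertex. Hence
\begin{equation}\label{expansion}
  \frac{\chi(w)}{t}
  =\sum_{\pi\in D(S)}\sgn(\pi)\cdot t^{f(\pi)}\cdot(t-1)^{c(\pi)-f(\pi)},
\end{equation}
where $c(\pi)$ is the number of cycles of $\pi$ and $f(\pi)$ is the number of
$\bv$-vertices that it fixes.

Both sides are polynomials in $t$, so we may set $t=0$. The surviving terms are
those with $f(\pi)=0$. These are the permutations of $S$ with $\pi(i)>i$ exactly
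at the $\bv$-vertices. There are $[w]$ of them, the condition at the
$\av$-vertex $k+1$ being automatic. Each contributes
$\sgn(\pi)\cdot(-1)^{c(\pi)}=(-1)^{k+1}$.
\end{proof}

As an example, take $w=\bv\av$, so that $G$ is the $4$-cycle. The
D-permutations of $\{1,2,3\}$ are $123$, $213$, $321$ and $312$,
and~\eqref{expansion} reads
\[
  \chi(\bv\av)/t=t\cdot(t-1)^2-(t-1)^2-(t-1)^2+(t-1).
\]
At $t=0$ the last three terms remain, giving $-3=-[\bv\av]$. For related
expansions in the case of staircase shapes, see~\cite[Section~4]{LW}.

\section{The chromatic symmetric function}

We now apply Proposition~\ref{swap} to the whole vertex set, and write $D(G)$
for $D(\{0,\ldots,k+1\})$. The \emph{chromatic symmetric function}
$X_G$ of Stanley~\cite{Stanley} is the sum of the monomials
$\prod_z x_{\kappa(z)}$ over all proper colorings $\kappa$ of $G$ by positive
integers. Let $\mu(\pi)$ denote the cycle type of $\pi$.

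\begin{theorem}\label{symmetric}
The power sum expansion of the chromatic symmetric function of a Ferrers graph
$G$ is
\[
  X_G=\sum_{\pi\in D(G)}\sgn(\pi)\cdot p_{\mu(\pi)}.
\]
\end{theorem}

\begin{proof}
Multiply the identity in Proposition~\ref{swap} by $\prod_z x_{\kappa(z)}$ and
sum over all colorings $\kappa$. For a given $\pi$, a cycle of length $r$
contributes the factor $x_1^r+x_2^r+\cdots=p_r$.
\end{proof}

Theorem~\ref{symmetric} can also be deduced by combining the M\"obius function
computed in~\cite{LW} with~\cite[Theorem~2.6]{Stanley}. Setting $t$ of the
variables equal to $1$ and the others equal to $0$, we recover the following.

\begin{corollary}[Lazar and Wachs]
The coefficient of $t^r$ in $\chi(w)$ is $(-1)^{k-r}$ times the number of
permutations in $D(G)$ with $r$ cycles.
\end{corollary}

\section{The number of spanning trees}

Cycles also give quick access to the weighted spanning tree
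formula~\cite[Theorem~2.1]{EW}, which was first proved with electrical
networks. There is a bijective proof by Burns~\cite{Burns}, who also reports a
bijection of Ehrenborg and Remmel, and a short proof from the matrix-tree
theorem in~\cite{GKLS}. The argument below is a compact variant of the bijective
approach. Its method of joining cycles into a path is due to Joyal~\cite{Joyal}
and to E\u{g}ecio\u{g}lu and Remmel~\cite{ER}.

\begin{theorem}[Ehrenborg and van Willigenburg]
With $T$ ranging over the spanning trees of the Ferrers graph $G$, we have
\begin{multline*}
  \sum_T\prod_{p=0}^n x_p^{\deg_T(u_p)}\cdot\prod_{q=0}^m y_q^{\deg_T(v_q)}\\
  =x_0\cdots x_n\cdot y_0\cdots y_m\cdot
   \prod_{p=1}^n(y_0+\cdots+y_{\lambda_p-1})\cdot
   \prod_{q=1}^m(x_0+\cdots+x_{\lambda'_q-1}).
\end{multline*}
\end{theorem}

\begin{proof}
Draw an arrow from $v_0$ to $u_0$, and an arrow from each of the other vertices
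to a freely chosen neighbor. The right-hand side enumerates these digraphs by
the number of arrows incident with each vertex. It suffices to match them with
spanning trees while preserving these numbers.

The directed cycles of such a digraph are disjoint and avoid $u_0$ and $v_0$.
Write each cycle as a word beginning with its \emph{leader}, the vertex of least
index among its vertices in $U$. List the cycles as $C_1,\ldots,C_s$ by
decreasing index of the leader. Replace the cycles and the arrow $v_0\to u_0$ by
the directed path $v_0C_1\cdots C_su_0$. This is a path in $G$: the vertex $v_0$
is adjacent to all of $U$, and the last vertex of a cycle is adjacent to its
leader, hence to every vertex of $U$ of smaller index. The arrows now lead from
every vertex to $u_0$, so they form a spanning tree. No degree has changed.

Conversely, direct a spanning tree towards $u_0$. Cut the path from $v_0$ to
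$u_0$ just before each vertex of $U$ whose index is less than those of all
earlier vertices of $U$ on the path. The outer pieces are $v_0$ and $u_0$, which
we join by an arrow. Every other piece begins with some $u_p$ and ends with two
vertices $u_r,v$, where $r\ge p$. Hence $v$ is adjacent to $u_p$, and the piece
closes up to a directed cycle with leader $u_p$. The two constructions are
inverse to each other.
\end{proof}

\section{Concluding remarks}

Proposition~\ref{swap} can be phrased in terms of determinants. Let $M$ be the
$0,1$-matrix whose $i$th row has its ones in the columns $j\ge i$ when $i$ is a
$\bv$-vertex, and in the columns $j\le i$ when $i$ is an $\av$-vertex. Taking
$\kappa$ constant shows that the principal minor of $M$ indexed by $S$ is $1$ if
$S$ is an independent set of $G$, and $0$ otherwise. Any graph having a
$0,1$-matrix with this property has an expansion like that in
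Theorem~\ref{symmetric}. Which graphs have such a matrix? In particular, do the
Ferrers graphs of skew shapes?

\end{document}
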